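\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title{Partitions into degenerate graphs can be exponentially far apart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If $\sum_{i=1}^s(p_i+1)\ge d+1$, then a greedy algorithm splits every $d$-degenerate graph into parts $V_1,\dots,V_s$ such that $V_i$ induces a $p_i$-degenerate graph. If the inequality is strict, any two such partitions can be transformed into each other by moving one vertex at a time. For colorings, where every $p_i$ is $0$, Cereceda conjectured that $O(n^2)$ moves suffice, and Bousquet and Heinrich proved a polynomial bound. We show that neither statement extends to degenerate parts. For every $s\ge2$ there are fixed parameters for which $2^{\Omega(n)}$ moves are needed, even on graphs of bounded pathwidth and even when $\sum_i(p_i+1)$ exceeds $d$ by a constant factor. For a fixed number of equal parts, this locates the excess needed for a polynomial bound up to a constant factor. The same construction shows that computing the distance between two partitions is PSPACE-complete, and that finding any partition at all is P-hard.
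\end{abstract}

\section{Introduction}

A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has minimum degree at most $d$. The $0$-degenerate graphs are the edgeless ones, so vertex partitions into degenerate graphs generalize proper colorings. A recurring principle is that a $p$-degenerate part is worth $p+1$ colors. The classical example is the following extension of Brooks' Theorem.

\begin{theorem}[Borodin~\cite{Borodin}, Bollob\'as and Manvel~\cite{BM}]\label{thm:borodin}
Let $s\ge2$ and $\Delta\ge3$, and let $p_1,\dots,p_s\ge0$ be integers with $\sum_i(p_i+1)\ge\Delta$. Every connected graph $G\ne K_{\Delta+1}$ of maximum degree $\Delta$ has a vertex partition $V_1,\dots,V_s$ in which each $G[V_i]$ is $p_i$-degenerate.
\end{theorem}

The principle also holds for algorithms. After work of Bonamy et al.~\cite{BDFJP} and of Abu-Khzam, Feghali and Heggernes~\cite{AFH}, Corsini et al.~\cite{CDFGLT} showed that the partition of Theorem~\ref{thm:borodin} can be found in linear time. It holds for lower bounds on the number of solutions too, as shown by Crane et al.~\cite{CFLSW}.

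The algorithm of~\cite{CDFGLT} is built on a greedy procedure that needs only a bound on the degeneracy of $G$. Fix integers $s\ge2$ and $d,p_1,\dots,p_s\ge0$. From now on, a \emph{partition} of $G$ is a sequence $(V_1,\dots,V_s)$ of disjoint, possibly empty, sets covering $V(G)$ such that each $G[V_i]$ is $p_i$-degenerate. We call
\[
r=\sum_{i=1}^s(p_i+1)-(d+1)
\]
the \emph{excess}. When $r\ge0$, the greedy procedure finds a partition of any $d$-degenerate graph in linear time.

One motivation for these algorithms came from reconfiguration~\cite{BDFJP}. A \emph{move} transfers a single vertex to another part. Let $\R(G)$ be the graph on the partitions of $G$ in which two partitions are adjacent if they differ by a move. When $r\ge1$, this graph is connected for every $d$-degenerate $G$. This was proved for colorings in~\cite{CHJ,DFFV}, and the proof carries over (Lemma~\ref{lem:lift}). For colorings, the central open problem is Cereceda's conjecture~\cite{Cereceda}, which states that the diameter is then $O(n^2)$, where $n=|V(G)|$. The main general result towards it is the following.

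\begin{theorem}[Bousquet and Heinrich~\cite{BH}]\label{thm:BH}
If $p_1=\dots=p_s=0$ and $r\ge1$, then $\R(G)$ has diameter $O(n^{d+1})$ for every $d$-degenerate graph $G$.
\end{theorem}

Here and below, implicit constants may depend on $d$, $s$ and the $p_i$. The diameter is known to be quadratic with $3(d+1)/2$ colors~\cite{BH} and linear with $2d+2$ colors~\cite{BP}. Theorem~\ref{thm:BH} has been extended to digraphs~\cite{NPS}, and we refer to~\cite{ZL} for recent work on sparse graphs. Bonsma and Cereceda~\cite{BC} constructed colorings at superpolynomial distance, but by Theorem~\ref{thm:BH} such examples need fewer than $d+2$ colors.

It is natural to expect that Cereceda's conjecture, or at least Theorem~\ref{thm:BH}, extends to degenerate parts as Brooks' Theorem does. Our main result is that both extensions are false.

\begin{theorem}\label{thm:main}
Let $s\ge2$ and $r\ge1$, and suppose that $p_i\ge20000\,sr$ for every $i$. Then there are $d$-degenerate graphs $G$ on $n$ vertices, of pathwidth less than $7(d+1)$, such that $\R(G)$ is connected and has diameter $2^{\Omega(n)}$.
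\end{theorem}

There are at most $s^n$ partitions, so this is optimal up to the constant in the exponent. The linear relation between $r$ and the $p_i$ is also optimal, because the method of~\cite{BH} applies as soon as a whole part is spare.

\begin{theorem}\label{thm:upper}
If $r\ge\max_i(p_i+1)$, then $\R(G)$ has diameter $O(n^{s-1})$ for every $d$-degenerate graph $G$.
\end{theorem}

Thus, for fixed $s$ and $p_1=\dots=p_s=p$, an excess of $1$ guarantees connectivity, whereas the excess that guarantees a polynomial diameter is $\Theta(p)$.

To prove Theorem~\ref{thm:main}, we build degenerate graphs in which \emph{every} partition evaluates a prescribed circuit. This has two algorithmic consequences.

\begin{theorem}\label{thm:pspace}
Let $s=2$, $r\ge1$ and $p_1=p_2\ge40000\,r$ be fixed. Given a $d$-degenerate graph $G$, two of its partitions and an integer $\ell$ in binary, it is PSPACE-complete to decide whether their distance in $\R(G)$ is at most $\ell$.
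\end{theorem}

\begin{theorem}\label{thm:phard}
Fix parameters as in Theorem~\ref{thm:main}. Finding a partition of a $d$-degenerate graph is P-hard under logspace reductions, even if a $d$-degenerate ordering is given.
\end{theorem}

Theorem~\ref{thm:phard} concerns the search for any partition, not only for the greedy one. So, unless $\mathrm{NC}=\mathrm{P}$, no efficient parallel algorithm can replace the greedy procedure of~\cite{CDFGLT}, even if $\sum_i(p_i+1)$ is allowed to exceed $d$ by a small constant factor.

\begin{remark}
Our lower bounds need large $p_i$. They do not decide Cereceda's conjecture itself, which is the case where all $p_i$ are $0$.
\end{remark}

Section~\ref{sec:upper} contains the positive results. Section~\ref{sec:networks} introduces our gadgets. In Section~\ref{sec:two} we treat two equal parts, where the construction is simplest, and prove Theorem~\ref{thm:pspace}. Theorems~\ref{thm:main} and~\ref{thm:phard} are proved in Section~\ref{sec:general}, and Section~\ref{sec:remarks} lists some open problems.

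\section{The case of a spare part}\label{sec:upper}

Given an ordering $v_1,\dots,v_n$ of $V(G)$, let $N^<(v)$ be the set of neighbors of $v$ that precede it. The ordering is \emph{$d$-degenerate} if $|N^<(v)|\le d$ for all $v$. A graph is $d$-degenerate exactly when it has such an ordering.

\begin{observation}\label{obs:greedy}
Adding a vertex of degree at most $p$ to a $p$-degenerate graph gives a $p$-degenerate graph. Hence, if $r\ge0$, every partition of an initial segment of a $d$-degenerate ordering extends \emph{greedily} to the whole graph: put each further vertex $v$ in a part $V_i$ with $|N^<(v)\cap V_i|\le p_i$.
\end{observation}

A \emph{walk} is a sequence of partitions in which consecutive ones are equal or differ by a move.

\begin{lemma}\label{lem:lift}
Let $r\ge1$, let $G_0$ be induced by an initial segment of a $d$-degenerate ordering of $G$, and let $\alpha,\beta$ be partitions of $G$. Every walk from $\alpha|_{G_0}$ to $\beta|_{G_0}$ is, up to repetitions, the restriction of a walk from $\alpha$ to $\beta$. In particular, $\R(G)$ is connected.
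\end{lemma}

\begin{proof}
By induction we may assume that $G_0=G-v$, where $v$ has degree at most $d$. Consider a move of a vertex $u$ in the given walk. Count the neighbors of $v$ in each part, counting $u$ in both its old and its new part. The total is at most $d+1<\sum_i(p_i+1)$. So some part $V_i$ contains at most $p_i$ neighbors of $v$ both before and after the move. Put $v$ in this part and then move $u$. At the end, put $v$ in its part of $\beta$. Connectivity is the case where $G_0$ is empty.
\end{proof}

The next proof is the argument of Bousquet and Heinrich~\cite{BH}, with capacities in place of lists.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $s=2$, then $p_1,p_2\ge d$, so there is no constraint and the diameter is at most $n$. Assume that $s\ge3$ and put $P=\max_i(p_i+1)$.

A \emph{$k$-instance} consists of an ordered graph on at most $n$ vertices and of integers $f_1(v),\dots,f_k(v)\le P$ for each vertex $v$, such that
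\[
\sum_{i=1}^k f_i(v)\ge|N^<(v)|+1+P .
\]
Given an assignment of the vertices to $k$ parts, call a vertex $v$ of part $i$ \emph{good} if fewer than $f_i(v)$ vertices of $N^<(v)$ lie in part $i$. The assignment is good if all vertices are. For every $b$, assigning the vertices in order gives a good assignment in which part $b$ is empty. Let $D_k$ be the largest number of moves needed to join two good assignments of a $k$-instance through good assignments. All assignments of a $2$-instance are good, so $D_2\le n$. Now let $k\ge3$.

\medskip
\noindent\underline{Changing the empty part.}
For a part $a$, build a set $F_a$ by scanning the vertices in order and adding $v$ whenever $|N^<(v)\cap F_a|<f_a(v)$. In a good assignment with part $a$ empty, we can move the vertices of $F_a$ to part $a$ one by one. Each $v\notin F_a$ has at least $f_a(v)$ earlier neighbors in $F_a$. Therefore, deleting $F_a$ and part $a$ leaves a $(k-1)$-instance.

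With at most $D_{k-1}$ further moves we can thus empty any part $b\ne a$, and then fill it with $F_b$. Any other good assignment with part $b$ empty can be filled with $F_b$ too, and the two results are at most $D_{k-1}$ moves apart. It follows that any two good assignments that each have an empty part, whether the same or not, are joined by at most $E=3n+2D_{k-1}$ moves.

\medskip
\noindent\underline{Creating an empty part.}
Start from any assignment and process the vertices from last to first. Suppose that $v_1,\dots,v_j$ have not moved, that all later vertices are good, and that some part contains no later vertex. The later vertices form a $k$-instance once we subtract from each $f_i(v)$ the number of neighbors of $v$ in part $i$ among $v_1,\dots,v_j$.

Choose a part $c$ in which $v_j$ would be good. With at most $E$ moves, clear part $c$ of later vertices. Put $v_j$ in part $c$. With at most $E$ more moves, clear some other part of later vertices. Our assumption now holds for $j-1$. After at most $n(2E+1)$ moves we reach a good assignment with an empty part.

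\medskip
If the initial assignment is good, then so are all the intermediate ones. Hence $D_k\le2n(2E+1)+E$, which gives $D_k=O(n^{k-1})$. Finally, $G$ is an $s$-instance with $f_i(v)=p_i+1$. If we start from a partition of $G$, each intermediate assignment consists of an unchanged initial segment followed by good vertices, so it is a partition by Observation~\ref{obs:greedy}. The same bound therefore holds for the diameter of $\R(G)$.
\end{proof}

\section{Networks}\label{sec:networks}

We first outline the idea. A clique $K_{d+1}$ fills every part almost to capacity. So if a clique $W$ is completed to a $K_{d+1}$ in several ways, all the completions are distributed among the parts in nearly the same way. This lets us copy a number. We then add up six such numbers by making them compete with a new clique for room in the parts. The result is a minority gate whose inputs may take intermediate values. As a signal $x$ passes slowly from low to high, the minority of $x$, $x$ and the negation of $x$ switches three times, and iterating this gives exponentially many switches.

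This last effect is known in circuit design as a dynamic hazard. Composing zigzag maps to create exponentially many oscillations is also a standard device, used for example by Telgarsky~\cite{Telgarsky}. What is specific to our setting is Lemma~\ref{lem:gate}, which forces the behavior of the gate in every partition while the graph stays $d$-degenerate.

Throughout this section, $r\ge1$ and $t$ is a positive integer with $7t\le d+1$.

\begin{definition}\label{def:network}
A \emph{cell} consists of eight disjoint cliques: a \emph{head} $Z$ of size $t$, a \emph{body} $W$ of size $6t$, and six \emph{ports} $X^1,\dots,X^6$ of size $t$. The body is complete to the head and to each port.

A \emph{network} consists of a clique $H$ of size $d+1-7t$, called the \emph{hub}, and of a sequence of disjoint cells, all complete to $H$. Each cell is either a \emph{source} or a \emph{gate}. A gate has three earlier cells $C_1,C_2,C_3$ as inputs, not necessarily distinct, and its head is complete to ports number $2j-1$ and $2j$ of $C_j$ for $j=1,2,3$. There are no other edges.
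\end{definition}

We write $M(C_1,C_2,C_3)$ for a new gate with these inputs, and $\neg C$ for $M(C,C,C)$. Note that the six ports joined to the head of a gate are always distinct.

Order a network by listing the hub and then the cells, each in the order head, body, ports. Every vertex has at most $|H|+7t-1=d$ earlier neighbors, so networks are $d$-degenerate.

Consider a partition $(V_1,\dots,V_s)$. A clique has at most $p_i+1$ vertices in $V_i$. Hence, for every clique $K$ of size $d+1$,
\begin{equation}\label{eq:clique}
\text{the numbers } p_i+1-|K\cap V_i| \text{ are non-negative and sum to } r.
\end{equation}
For a cell $C$ with body $W$, define
\[
c_i=p_i+1-|H\cap V_i|\qquad\text{and}\qquad x_i(C)=c_i-|W\cap V_i| .
\]
Then $0\le x_i(C)\le c_i$, and
\begin{equation}\label{eq:sums}
\sum_i c_i=7t+r,\qquad \sum_i x_i(C)=t+r .
\end{equation}
If $X$ is the head or a port of $C$, then \eqref{eq:clique} applied to $H\cup W\cup X$ gives
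\begin{equation}\label{eq:copy}
x_i(C)-r\le|X\cap V_i|\le x_i(C).
\end{equation}

\begin{lemma}\label{lem:gate}
For every partition of a network, every gate $C=M(C_1,C_2,C_3)$ and every $i$,
\[
x_i(C)\le\max\Big\{0,\;c_i-2\sum_{j=1}^3x_i(C_j)\Big\}+13r .
\]
\end{lemma}

\begin{proof}
Let $Z$ be the head of $C$. If $|Z\cap V_i|\le r$, then $x_i(C)\le2r$ by \eqref{eq:copy}. So assume that $|Z\cap V_i|\ge r+1$.

Let $J=\{j: x_i(C_j)>2r\}$. Let $Y$ be the union, over $j\in J$, of ports $2j-1$ and $2j$ of $C_j$, and let $B$ be the union of the bodies of these cells. By \eqref{eq:copy}, each port in $Y$ has at least $r+1$ vertices in $V_i$. Consider the subgraph $F$ induced by $(H\cup Z\cup Y\cup B)\cap V_i$.

Every vertex of $(B\cup Y)\cap V_i$ lies in a clique of size $d+1$ formed by the hub, a body in $B$ and one of its ports in $Y$. By \eqref{eq:clique}, it has at least $p_i-r$ neighbors in $F$ inside this clique. It also has at least $r+1$ neighbors in $F$ outside the clique: a body vertex finds them in a second port, and a port vertex finds them in $Z$. So its degree in $F$ is at least $p_i+1$.

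As $F$ is non-empty and $p_i$-degenerate, some vertex of $H\cup Z$ has degree at most $p_i$ in $F$. This vertex is adjacent to all other vertices of $H\cup Z\cup Y$. Therefore $|(H\cup Z\cup Y)\cap V_i|\le p_i+1$, that is, $|Z\cap V_i|\le c_i-|Y\cap V_i|$. By \eqref{eq:copy} and the choice of $J$,
\[
|Y\cap V_i|\ge2\sum_{j\in J}\big(x_i(C_j)-r\big)\ge2\sum_{j=1}^3\big(x_i(C_j)-2r\big).
\]
The lemma follows, since $x_i(C)\le|Z\cap V_i|+r$.
\end{proof}

Now fix two distinct indices $a$ and $b$. The \emph{value} of a cell is $x(C)=x_a(C)$. It lies in $[0,t+r]$ and changes by at most $1$ in a move. Let
\[
e=\sum_{i\notin\{a,b\}}c_i
\]
be the room that the hub leaves in the other parts. For a real number $u$, let $\langle u\rangle=\min\{t,\max\{0,u\}\}$.

\begin{lemma}\label{lem:value}
Let $C=M(C_1,C_2,C_3)$ and $u=c_a-2\sum_jx(C_j)$. Then $|x(C)-\langle u\rangle|\le13r+6e$.
\end{lemma}

\begin{proof}
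Lemma~\ref{lem:gate} for $i=a$ and the bound $x(C)\le t+r$ give $x(C)\le\langle u\rangle+13r$.

By \eqref{eq:sums}, we have $c_b=7t+r-c_a-e$ and $x_b(C_j)\ge t+r-e-x(C_j)$. Hence $c_b-2\sum_jx_b(C_j)\le t-u+5e$. Lemma~\ref{lem:gate} for $i=b$ now gives $x_b(C)\le\max\{0,t-u\}+5e+13r$. Using \eqref{eq:sums} again,
\[
x(C)\ge t+r-e-x_b(C)\ge\min\{t,u\}-6e-12r .
\]
Since also $x(C)\ge0$, we get $x(C)\ge\langle u\rangle-6e-12r$.
\end{proof}

Put $\eta=t/20$. A cell is \emph{low} if its value is at most $\eta$, and \emph{high} if its value is at least $t-\eta$. A partition of the network is \emph{steady} if
\[
13r+6e+|c_a-7t/2|\le\eta .
\]
This condition depends only on how the hub is partitioned, and it implies $r\le\eta$ and $t\ge260$. By Lemma~\ref{lem:value}, in a steady partition every gate satisfies
\begin{equation}\label{eq:rule}
\Big|\,x\big(M(C_1,C_2,C_3)\big)-\Big\langle\frac{7t}2-2\sum_{j=1}^3x(C_j)\Big\rangle\Big|\le\eta .
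\end{equation}

\begin{lemma}\label{lem:minority}
In a steady partition, a gate is high if two of its three inputs are low, and it is low if two of them are high. This holds whatever the value of the third input.
\end{lemma}

\begin{proof}
Apply \eqref{eq:rule}. In the first case, $7t/2-2\sum_jx(C_j)\ge7t/2-4\eta-2(t+\eta)\ge t$. In the second, this quantity is at most $7t/2-4(t-\eta)\le0$.
\end{proof}

A \emph{tripler} on a cell $C$ consists of the two gates $C'=\neg C$ and $C''=M(C,C,C')$. Its \emph{output} is $C''$. In a \emph{chain} of triplers on $C$, the first is built on $C$ and each of the others on the output of the previous one. A cell \emph{swings $q$ times} along a walk if there are $q+1$ times, in increasing order, at which it is alternately low and high, starting with either.

\begin{lemma}\label{lem:triple}
Consider a walk of steady partitions of a network that contains a chain of $L\ge1$ triplers on a cell $C$.
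\begin{itemize}
\item[a)] If $C$ swings, then the walk has at least $3^L$ moves.
\item[b)] If $C$ is low at some time and has value at least $\lfloor5t/12\rfloor$ at another, then the walk has at least $3^{L-1}$ moves.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C',C''$ be the first tripler. We claim that its output is forced as follows.
\[
\begin{array}{c|cccc}
C & \text{low} & x(C)=\lfloor5t/12\rfloor & x(C)=\lceil7t/12\rceil & \text{high}\\ \hline
C'' & \text{high} & \text{low} & \text{high} & \text{low}
\end{array}
\]
The first and last columns follow from Lemma~\ref{lem:minority}. For the other two we use \eqref{eq:rule}. If $x(C)=\lfloor5t/12\rfloor$, then $7t/2-6x(C)\ge t$, so $C'$ is high and
\[
\frac{7t}2-4x(C)-2x(C')\le\frac{7t}2-\frac{5t}3+4-2(t-\eta)=4-\frac t{15}\le0 .
\]
If $x(C)=\lceil7t/12\rceil$, then $7t/2-6x(C)\le0$, so $C'$ is low and
\[
\frac{7t}2-4x(C)-2x(C')\ge\frac{7t}2-\frac{7t}3-4-2\eta=t+\frac t{15}-4\ge t .
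\]
This proves the claim.

Values are integers and change by at most $1$ in a move. So during one swing, $C$ visits the four columns in order, from left to right or from right to left. Thus, if $C$ swings $q$ times, then $C''$ swings $3q$ times. The same holds for every tripler of the chain. In case a), the last output therefore swings $3^L$ times. In case b), $C$ visits the first two columns, so $C''$ swings and the last output swings $3^{L-1}$ times. Each swing takes at least one move.
\end{proof}

\section{The case of two equal parts}\label{sec:two}

In this section $s=2$ and $p_1=p_2=p\ge40000\,r$. Put $t=\lfloor(d+1)/7\rfloor$, so that $t\ge10000\,r$. Replacing $d$ by $7t-1$ only shrinks the class of graphs, and it raises the excess by at most $6$, hence by a factor of at most $7$. After this replacement we have
\[
d+1=7t\qquad\text{and}\qquad t\ge270\,r .
\]
The hub is now empty. With $(a,b)=(1,2)$ we have $e=0$ and $c_a=p+1=(7t+r)/2$. Hence \emph{every partition of a network is steady}. By \eqref{eq:copy}, a cell is high if its head lies in $V_1$, and low if its head lies in $V_2$.

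The exponential bound is immediate in this case. Take a source with a chain of $L$ triplers on it, which has $13t(2L+1)$ vertices. Put the head of the source in $V_1$ or in $V_2$, and extend greedily. By Lemma~\ref{lem:triple}~a), the two resulting partitions are at distance at least $3^L$.

For Theorem~\ref{thm:pspace}, we use chains of triplers to make the violation of a constraint expensive.

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
A walk can be guessed move by move while its length is kept in a binary counter. So the problem is in $\mathrm{NPSPACE}=\mathrm{PSPACE}$.

Gopalan et al.~\cite{GKMP} proved that the following problem is PSPACE-complete: given a 3-CNF formula and two satisfying assignments $\sigma,\sigma'$, decide whether they are joined by a sequence of satisfying assignments in which one variable changes at each step. We may assume that no clause contains a variable together with its negation. By repeating literals, we may also assume that each clause has exactly three.

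\medskip
\noindent\underline{Construction.}
Take a source $R$ and the gates $\one=\neg R$ and $\zero=\neg\one$. For each variable $y$, take a source $S_y$ and the gates
\[
F_y=M(S_y,S_y,\zero),\qquad F_{\bar y}=\neg M(S_y,S_y,\one).
\]
For each clause $\kappa=l_1\vee l_2\vee l_3$, take
\[
A_\kappa=\neg M(F_{l_1},F_{l_2},\zero),\qquad B_\kappa=M(A_\kappa,F_{l_3},\zero).
\]
Let $G_1$ be the network built so far and let $N=|V(G_1)|$. To obtain $G$, add the gate $O_\kappa=\neg B_\kappa$ for each clause, and then a chain of $N+1$ triplers on $R$ and on each $O_\kappa$. Set $\ell=2^N$.

Suppose that $x(R)<\lfloor5t/12\rfloor$ in some partition. Then $\one$ is high by \eqref{eq:rule}, and so $\zero$ is low. Read the variable $y$ as true if $x(S_y)>t/2$, and as false otherwise. Call the literal $y$ \emph{firm} if $S_y$ is high, and the literal $\bar y$ firm if $S_y$ is low.

By Lemma~\ref{lem:minority}, $F_l$ is low whenever $l$ is firm. Moreover, $F_l$ is high whenever $l$ is false. Indeed, if $x(S_y)\le t/2$, then $7t/2-4x(S_y)-2x(\zero)\ge t$. If $x(S_y)>t/2$, then $7t/2-4x(S_y)-2x(\one)\le0$. Applying Lemma~\ref{lem:minority} to the clause gates, we obtain:
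\begin{equation}\label{eq:clause}
B_\kappa \text{ is high if $\kappa$ has a firm literal, and low if all literals of $\kappa$ are false.}
\end{equation}

Let $G_0$ be induced by the whole cell $R$ and by the heads and bodies of the cells $S_y$. Moving these vertices to the front of the ordering keeps it $d$-degenerate. Fix a partition of $R$ with its head in $V_2$. For the clique formed by the head and body of $S_y$, fix a ``true'' partition with the head in $V_1$ and a ``false'' one with the head in $V_2$. Then $\sigma$ and $\sigma'$ define two partitions of $G_0$, which we extend greedily to $G_1$.

The remaining vertices are placed in the same way in both partitions. The heads of the gates $O_\kappa$ go to $V_2$, and all the other vertices are placed greedily. The earlier neighbors of these other vertices lie in $R$ or outside $G_1$, so the same choices can be made in both cases.

This placement extends \emph{every} partition of $G_1$ that agrees with the fixed one on $R$ and in which all $B_\kappa$ are high. Indeed, by \eqref{eq:copy}, each port of $B_\kappa$ then has at most $\eta+r\le2\eta$ vertices in $V_2$. So a vertex in the head of $O_\kappa$ has fewer than $12\eta+t\le p$ earlier neighbors in $V_2$, and Observation~\ref{obs:greedy} applies. In particular, by \eqref{eq:clause}, we have defined two partitions $\alpha,\beta$ of $G$. The construction takes polynomial time.

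\medskip
\noindent\underline{Correctness of the reduction.}
Suppose that $\sigma$ and $\sigma'$ are joined. Follow their sequence on $G_0$: to change $y$, transform the clique of $S_y$ from one of its fixed partitions to the other by Lemma~\ref{lem:lift}. By the same lemma, this walk extends to a walk on $G_1$ from $\alpha|_{G_1}$ to $\beta|_{G_1}$. Every clause is satisfied both before and after the change of $y$, and it does not contain both $y$ and $\bar y$. So it has a true literal on another variable, and this literal stays firm during the change. Thus $R$ never changes and all $B_\kappa$ stay high. After removing closed subwalks, we have fewer than $2^N$ moves. By the previous paragraph, this is also a walk from $\alpha$ to $\beta$ in which no vertex outside $G_1$ moves.

Conversely, consider a walk from $\alpha$ to $\beta$ with at most $2^N<3^N$ moves. The cells $R$ and $O_\kappa$ are low in $\alpha$, so by Lemma~\ref{lem:triple}~b) their values stay below $\lfloor5t/12\rfloor$. Hence no $B_\kappa$ is ever low. By \eqref{eq:clause}, the assignment read from each partition satisfies the formula. A move changes the value of at most one cell, so these assignments join $\sigma$ to $\sigma'$.
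\end{proof}

\section{The proof of Theorem~\ref{thm:main} (general case)}\label{sec:general}

In general the hub is not empty, and a walk can disable a network by rearranging its hub. To prevent this, we attach a network to one clique in every possible way. We then show that the first noticeable change in the clique sets off one of these networks while it is still steady.

Assume that $p_i\ge20000\,sr$ for all $i$. Put
\[
t=5000\,sr,\qquad \lambda=18\,sr,\qquad h=\lceil\log_2t\rceil .
\]
Note that $7t\le d+1$. Let $S$ be a clique of size $d+1$. For every pair of sets $T\subseteq U\subseteq S$ with $|T|=t$ and $|U|=7t$, build a network $G_{T,U}$ with hub $S\setminus U$ and the following cells:
\begin{itemize}
\item a source $C_0$ with head $T$ and body $U\setminus T$,
\item the gates $C_j=\neg C_{j-1}$ for $1\le j\le h+1$, and
\item a chain of $L$ triplers on $C_{h+1}$.
\end{itemize}
Different networks share only $S$. Let $G$ be their union.

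\begin{proof}[Proof of Theorem~\ref{thm:main}]
Listing $S$ first and then the rest of each network shows that $G$ is $d$-degenerate. So $\R(G)$ is connected by Lemma~\ref{lem:lift}. The number of networks does not depend on $L$, hence $n=\Theta(L)$. The inputs of each gate are among the two preceding cells. Therefore the sets formed by $S$ and three consecutive cells of a network give a path decomposition, with bags of size at most $d+1+39t<7(d+1)$. It remains to find two partitions at distance at least $3^L$.

Let $\alpha$ be any partition of $G$, and let $S_i$ be the set of vertices of $S$ in its $i$th part. By \eqref{eq:clique}, $|S_i|>p_i-r$. Exchange $\lambda$ vertices of $S_1$ with $\lambda$ vertices of $S_2$, and extend this partition of $S$ greedily to a partition $\beta$ of $G$. Consider any walk from $\alpha$ to $\beta$, starting at time $0$.

\medskip
\noindent\underline{Choice of the network.}
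Call a vertex of $S_i$ \emph{displaced} when it is not in $V_i$. Let $\tau$ be the first time at which some set $S_a$ has $\lambda$ displaced vertices. Up to time $\tau$, each $S_i$ has at most $\lambda$ displaced vertices. At time $\tau$, there is an index $b\ne a$ and a set $Q\subseteq S_a\cap V_b$ with $|Q|=18r$.

Choose $U$ with $7t/2$ vertices in each of $S_a$ and $S_b$, so that $Q\subseteq U$ and no vertex of $U\setminus Q$ is displaced at time $\tau$. This is possible since $p_i-r-\lambda\ge7t/2$. Choose $T$ with $Q\subseteq T\subseteq U$ so that
\[
|T\cap S_a|=t/2+9r\qquad\text{and}\qquad|T\cap S_b|=t/2-9r .
\]
From now on we restrict the walk to $G_{T,U}$ and to the times $0,\dots,\tau$, and we use the indices $a,b$ just chosen.

\medskip
\noindent\underline{Steadiness.}
By \eqref{eq:clique} applied to $S$, the numbers $c_i-|U\cap V_i|$ are non-negative and sum to $r$. Hence
\begin{equation}\label{eq:hub}
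0\le c_a-|U\cap V_a|\le r\qquad\text{and}\qquad e\le|U\setminus(V_a\cup V_b)|+r .
\end{equation}
Up to time $\tau$, this gives $|c_a-7t/2|\le\lambda+r$ and $e\le2\lambda+r$. So
\[
13r+6e+|c_a-7t/2|\le20r+13\lambda\le250\,sr=\eta ,
\]
and all these partitions are steady.

\medskip
\noindent\underline{Amplification.}
The change in the value of $C_0$ is much smaller than $\eta$. However, at the two times $0$ and $\tau$ we have $U\subseteq V_a\cup V_b$. So $e\le r$, and the error in Lemma~\ref{lem:value} is at most $19r$. At each of these two times, put
\[
m=c_a/7\qquad\text{and}\qquad\delta_j=x(C_j)-m .
\]
At time $0$ we have $|U\cap V_a|=7t/2$ and $|T\cap V_a|=t/2+9r$. At time $\tau$ we have $|U\cap V_a|=7t/2-18r$ and $|T\cap V_a|=t/2-9r$. By \eqref{eq:hub}, $|m-t/2|\le3r$ at both times. By \eqref{eq:copy}, it follows that $\delta_0\ge5r$ at time $0$ and $\delta_0\le-5r$ at time $\tau$.

Since $c_a-6x(C_j)=m-6\delta_j$, Lemma~\ref{lem:value} gives
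\begin{equation}\label{eq:amp}
\big|x(C_{j+1})-\langle m-6\delta_j\rangle\big|\le19r .
\end{equation}
So if $|\delta_j|\ge5r$, then $\delta_{j+1}$ has the opposite sign and
\[
|\delta_{j+1}|\ge\min\{6|\delta_j|,\;t/2-3r\}-19r\ge\min\{2|\delta_j|,\;t/4\}.
\]
By induction, $|\delta_h|\ge t/4$ at both times, with opposite signs. Thus $\langle m-6\delta_h\rangle$ equals $0$ at one of the two times and $t$ at the other. By \eqref{eq:amp}, the cell $C_{h+1}$ swings between times $0$ and $\tau$. Lemma~\ref{lem:triple}~a) now shows that the walk has at least $3^L$ moves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phard}]
Evaluating a circuit of two-input NAND gates, listed in topological order, on a given input is P-complete under logspace reductions~\cite{GHR}. Take $t$ and $S$ as above. For every pair $(T,U)$, build a network with hub $S\setminus U$ and the same source $C_0$ as before. Represent the false inputs of the circuit by $C_0$ and the true inputs by $\neg C_0$. Represent a NAND gate by $M(C,C',C_0)$, where $C$ and $C'$ represent its inputs. There are only constantly many networks, so their union and a $d$-degenerate ordering of it can be computed in logarithmic space.

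Now take any partition of this graph. By \eqref{eq:clique}, we can choose $U\subseteq S$ with $7t/2$ vertices in each of $V_1$ and $V_2$, and then $T\subseteq U\cap V_2$. Let $(a,b)=(1,2)$. By \eqref{eq:hub}, the partition of the corresponding network is steady, and by \eqref{eq:copy} its source is low. By Lemma~\ref{lem:minority} and induction, each cell of this network is high if it represents the value true, and low otherwise. So the output of the circuit can be read from the partition in logarithmic space.
\end{proof}

\section{Final remarks}\label{sec:remarks}

\subsection{Maximum degree and constants}
For two equal parts, the chain of triplers in Section~\ref{sec:two} has maximum degree $13t-1<2d$. So large degrees are not the cause of the exponential diameter. That section uses only the relations $d+1=7t$ and $t\ge270\,r$. For example, $t=271$ gives exponential diameter for $p_1=p_2=948$ and $d=1896$, where $r=1$. We have not tried to optimize any of the constants.

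\subsection{Perspectives}
Take $r=1$ and $p_1=\dots=p_s=p$. The diameter is polynomial for $p=0$ and can be exponential for large $p$. We do not know where the change occurs. The case $p=1$, of partitions into induced forests, is especially interesting.

For large $p$, Theorems~\ref{thm:main} and~\ref{thm:upper} place the least excess that guarantees a polynomial diameter between $p/(20000\,s)$ and $p+1$. The factor $s$ comes only from the pigeonhole choice of $b$ in Section~\ref{sec:general}, and it would be good to know whether it is needed. Our results also suggest that an extension of Cereceda's conjecture to degenerate parts should assume one spare \emph{part}. Under this assumption, Theorem~\ref{thm:upper} gives a quadratic bound for $s\le3$.

Finally, Theorem~\ref{thm:phard} leaves open whether a $(d+1)$-coloring of a $d$-degenerate graph can be found in NC.

\end{document}
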